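\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\nt}{\nabla^\top}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Water waves with small surface tension]{Optimal existence time for the water-wave problem with small surface tension}
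\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the existence time of water waves of finite depth depends on the surface tension $\kappa$ when the Taylor sign condition is not assumed. In every dimension and over every smooth bottom, Sobolev solutions exist and keep their slope close to the initial one for a time $(\theta-o(1))\kappa^{1/4}\log(1/\kappa)$, with an explicit $\theta$. For generic data violating the Taylor condition, $\theta$ is the best constant in this statement. Over every non-flat bottom there are data whose maximal existence time matches this bound along a sequence $\kappa\to0$, up to a factor arbitrarily close to one. Hence the zero surface tension limit, which Ming and Zhang proved for all data over a flat bottom, fails for some data over every other bottom.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
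An ideal, incompressible and irrotational fluid fills the layer
\[
\Omega=\{(X,y)\in\R^d\times\R:\ b(X)<y<\zeta(t,X)\},\qquad d\ge1,
\]
where $b\in C_b^\infty(\R^d)$ and $\sup b<0$. We write $\Gamma$ for the free surface, and $\n$, $\nu$ for the outward normals to $\Gamma$ and to the bottom. The velocity is $v=\na\phi$, where $\phi$ is harmonic, $\p_\nu\phi=0$ and $\phi|_\Gamma=\psi$. With $G(\zeta)\psi=\sqrt{1+|\na\zeta|^2}\,\p_\n\phi$, the state $U=(\zeta,\psi)$ solves
\begin{equation}\label{ww}
\left\{\begin{aligned}
&\p_t\zeta=G(\zeta)\psi,\\
&\p_t\psi+g\zeta+\frac{|\na\psi|^2}2-\frac{(G(\zeta)\psi+\na\zeta\cdot\na\psi)^2}{2(1+|\na\zeta|^2)}
=\kappa\,\na\cdot\frac{\na\zeta}{\sqrt{1+|\na\zeta|^2}},
\end{aligned}\right.
\end{equation}
with gravity $g>0$ and surface tension $\kappa>0$. To a state we attach the pressure $P$ that it would have for $\kappa=0$:
\begin{equation}\label{P}
\Delta P=-|\na v|^2,\qquad P|_\Gamma=0,\qquad \p_\nu P=-\p_\nu(\tfrac12|v|^2+gy).
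\end{equation}
We set
\[
a=-\p_\n P|_\Gamma,\qquad m(U)=\sup_\Gamma(-a).
\]
The Taylor sign condition is $m(U)<0$.

For $\kappa=0$, well-posedness is due to Wu \cite{Wu} in infinite depth and to Lannes \cite{La1} in finite depth. It rests on the Taylor condition, which Lannes verified for all data over a flat bottom. Examples of ill-posedness without it are given in \cite{Eb,Hao}, and its failure in the presence of point vortices is studied in \cite{Su}. For fixed $\kappa>0$ no sign condition is needed \cite{BG,CS,CCFGG}. Ming and Zhang \cite{MZ} proved that \eqref{ww} is well-posed over any smooth bottom, and Alazard, Burq and Zuily \cite{ABZ} did so without loss of derivatives and over rough bottoms; see \cite{Ai} for lower regularity.

An existence time independent of $\kappa$, and the limit $\kappa\to0$, are known when the Taylor condition holds \cite{AM,SZ,La2}, and for angled crests in deep water, where $a\ge0$ \cite{Ag}. In particular, Ming and Zhang obtained both for all data over a flat bottom \cite[Theorem 1.2]{MZ}, and left other bottoms aside. For an arbitrary bottom and arbitrary data, the results above give a time which degenerates as $\kappa\to0$. We know of no earlier work which determines the rate. This is the question treated here.

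\subsection{Presentation of the results}
Throughout the paper,
\[
s\in3\mathbb N,\qquad s>\tfrac d2+4,\qquad s_c=\tfrac d2+1,
\]
and $\cX^s$ is the open subset of $H^{s+1}(\R^d)\times H^{s+1/2}(\R^d)$ where $\inf(\zeta-b)>0$. We use two known facts about fixed $\kappa>0$.
\begin{itemize}
\item[(W1)] Each $U_0\in\cX^s$ gives a unique maximal solution in $C([0,T_\kappa(U_0));\cX^s)$. If $T<T_\kappa(U_0)$, the solution map is defined and continuous from a neighborhood of $U_0$ into $C([0,T];\cX^s)$ \cite[Theorem 1.1 and Section 6]{ABZ}.
\item[(W2)] The solution continues as long as $|\zeta|_{C^3}+|\na\psi|_{C^2}+1/\inf(\zeta-b)$ stays bounded \cite[Theorem 1.2]{PN}. In particular $T_\kappa$ does not depend on $s$.
\end{itemize}
For $\delta>0$, let $T^\delta_\kappa(U_0)$ be the supremum of the times $T<T_\kappa(U_0)$ such that $|\na\zeta(t)-\na\zeta_0|_{L^\infty}\le\delta$ on $[0,T]$.

Near a point where $a=-m<0$, a wave of frequency $p\kappa^{-1/2}$ grows at the rate $\kappa^{-1/4}\sqrt{p(m-p^2)}$ \cite{BP}. The largest rate is $\kappa^{-1/4}\gamma(m)$, where
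\[
\gamma(m)=\sqrt2\,(m/3)^{3/4}.
\]
A datum in $\cX^s$ can excite such a wave with slope $\kappa^{(s-s_c)/2}$. This leads us to define
\[
\ell_\kappa=\kappa^{1/4}\log\frac1\kappa,\qquad
\theta(U_0)=\frac{s-s_c}{2\gamma(m(U_0))},
\]
with $\theta(U_0)=\infty$ if $m(U_0)\le0$.

\begin{theorem}\label{T1}
For every $U_0\in\cX^s$ and every $\delta>0$,
\[
\liminf_{\kappa\to0}\frac{T_\kappa(U_0)}{\ell_\kappa}\ \ge\ \liminf_{\kappa\to0}\frac{T^\delta_\kappa(U_0)}{\ell_\kappa}\ \ge\ \theta(U_0).
\]
\end{theorem}

\begin{theorem}\label{T2}
For all $U_0$ in a residual subset of the open set $\{m>0\}\subset\cX^s$,
\[
\lim_{\delta\to0}\ \liminf_{\kappa\to0}\frac{T^\delta_\kappa(U_0)}{\ell_\kappa}=\theta(U_0).
\]
\end{theorem}

The constant cannot be improved for the maximal existence time either.

\begin{theorem}\label{T3}
Assume that $b$ is not constant, and let $\eta>0$. There is a nonempty open set $\mathcal U\subset\{m>0\}$ such that, for all $U_0$ in a residual subset of $\mathcal U$,
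\[
\theta(U_0)\le\liminf_{\kappa\to0}\frac{T_\kappa(U_0)}{\ell_\kappa}\le(1+\eta)\,\theta(U_0).
\]
\end{theorem}

Together with the results of \cite{La1,MZ} on flat bottoms, this gives:

\begin{corollary}
For $s$ large enough, the following are equivalent:
\begin{itemize}
\item[(i)] $b$ is constant;
\item[(ii)] every $U_0\in\cX^s$ satisfies the Taylor condition;
\item[(iii)] $\liminf_{\kappa\to0}T_\kappa(U_0)>0$ for every $U_0\in\cX^s$.
\end{itemize}
\end{corollary}

\begin{remark}
For the data of Theorem \ref{T2}, $T_\kappa^\delta\to0$ along a sequence, for some $\delta>0$. Hence there is no $T>0$ such that the surfaces exist on $[0,T]$ and converge in $C([0,T];W^{1,\infty})$ as $\kappa\to0$.
\end{remark}

\begin{remark}
The solutions of Theorem \ref{T3} start from steep surfaces and end by ceasing to be graphs. We do not prove that $\liminf T_\kappa/\ell_\kappa=\theta$ generically in the whole set $\{m>0\}$. That would require an understanding of the instability at large amplitude. The condition $s\in3\mathbb N$ comes from differentiating the equations with an operator of order three.
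\end{remark}

The proofs use several known ideas. The equation for the mean curvature and the operator $-\Delta_\Gamma\cN$ come from Shatah and Zeng \cite{SZ}; an operator adapted to the surface is also the key tool of \cite{MZ}. Our estimates respect the scaling of the problem, in the spirit of \cite{IPTT}. The energy in Lemma \ref{linear} is a variant of the variational growth bound of Guo and Tice \cite{GT}. The comparison with a growing mode follows Guo and Strauss \cite{GS} and Grenier \cite{Gr}.

Here the background is an arbitrary large and unsteady flow, and the Sobolev norms grow by powers of $1/\kappa$. We therefore measure the solution by a frequency $N(t)$, which grows exponentially. All nonlinear terms are shown to be negligible against the linear growth as long as $N\ll\kappa^{-1/2}$.

\medskip
\noindent{\bf Organization of the paper.} Sections 2 and 3 contain the elliptic estimates and the properties of the Dirichlet--Neumann operator. Section 4 gives the energy estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 5, 6 and 7.

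\subsection{Notation}
\begin{itemize}
\item[-] $\La=\kappa^{-1/2}$, $\jD=(1-\Delta)^{1/2}$, and $B^r$ is the Besov space $B^r_{2,1}$. Smooth states are those in $H^\infty\times H^\infty$.
\item[-] Norms on $\R^d$ are written $|\cdot|$, and norms on $\mathcal S=\R^d\times(-1,0)$ are written $\|\cdot\|$. Thus $|v|_{H^r}$ is a norm of the trace of $v$ on $\Gamma$.
\item[-] $\nt$ is the tangential gradient, $\Pi=\nt\n$, $H=\dv_\Gamma\n$, and $D_t=\p_t+v\cdot\na$.
\item[-] $\tilde f$ is the harmonic function with $\tilde f|_\Gamma=f$ and $\p_\nu\tilde f=0$. We put $\cN f=\p_\n\tilde f$ and $\cA=-\Delta_\Gamma\cN$.
\end{itemize}

\section{Elliptic boundary value problem on a strip}

To follow a surface up to the time when it overturns, we write it as a graph in an oblique direction. Fix a small $\alpha\in\R^d$ and put $x=X-y\alpha$. Only Theorem \ref{T3} needs $\alpha\ne0$. We keep the names $b$, $\zeta$, $\psi$ for the corresponding functions of $x$. Then
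\begin{equation}\label{geo}
\n=J^{-1}(-\na\zeta,\,1+\alpha\cdot\na\zeta),\qquad H=-J^{-1}\mathsf h^{il}\p_i\p_l\zeta,
\end{equation}
where $J$ is the area element and $\mathsf h^{il}$ is the inverse of the induced metric. On $\Gamma$ we have $D_t=\p_t+V\cdot\na_x$ with $V=v_X-v_y\alpha$, and $D_t\zeta=v_y$. The surface is a graph over $X$ when $\inf(1+\alpha\cdot\na\zeta)>0$, and near such a state the two coordinate systems give the same topology on $\cX^s$.

For $N\ge1$ and $r\ge0$ define
\[
|f|_r=N^{\frac d2-r}|f|_{H^r}+\mathbf 1_{r>\frac d2}\,|f|_{B^{d/2}},
\]
and define $\|\cdot\|_r$ on $\mathcal S$ in the same way, with $d+1$ in place of $d$. We write $f=O_r(K)$ for $|f|_r\ls K$. Splitting frequencies at $N$ gives
\begin{equation}\label{interp}
|f|_{B^r}\ls N^{r-r_0}|f|_{B^{r_0}}+N^{r-r_1}|f|_{H^{r_1}},\qquad r_0\le r<r_1.
\end{equation}
Recall that $B^{d/2}\subset L^\infty$ acts by multiplication on $H^r$ and $B^r$ for $0\le r\le d/2$ \cite{BCD}. With the usual tame product estimate, this gives, uniformly in $N$,
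\begin{equation}\label{rules}
\begin{aligned}
&|f|_{r}\ls|f|_{r'}&&(d/2<r\le r'),\\
&|\jD f|_{r-1}\ls N|f|_r&&(r\ge1),\\
&|cf|_r\ls|c|_{r'}|f|_r&&(0\le r\le r',\ r'>d/2).
\end{aligned}
\end{equation}
The same rules hold on $\mathcal S$. The first fails for $r<d/2$, so we only lower an index within the range $r>d/2$. The trace on $z=0$ satisfies $|u|_r\ls\|u\|_{r+1/2}$ for $r>0$. Let $Ef=\chi(z)e^{z\jD}f$, where $\chi(0)=1$ and $\chi=0$ for $z\le-1/2$. Then $\|Ef\|_{r+1/2}\ls|f|_r$, and $\|\na Ef\|_{r-1/2}\ls|\jD f|_{r-1}$ for $r\ge1$.

We compare states in the distance
\[
\dd(U,U')=|\zeta-\zeta'|_{B^{s_c}}+|v-v'|_{B^{s_c-1/2}},
\]
which is critical for the scaling of gravity waves. Fix a reference state $U_*\in\cX^s$ and a small $\eps>0$. In Sections 2 and 3, all states satisfy, with $\sigma=s$ or $\sigma=s+1$,
\begin{equation}\label{H}
\dd(U,U_*)\le\eps,\quad |\zeta|_{H^\sigma}\le\eps N^{\sigma-s_c},\quad |v|_{H^{s-1/2}}\le\eps N^{s-s_c},\quad N\ge\eps^{-4}.
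\end{equation}
This condition persists when $N$ increases. Implicit constants may depend on $U_*,s,b,g,\alpha$, but not on $N$, $\kappa$ or, until it is fixed, $\eps$. By \eqref{interp} and \eqref{rules},
\begin{equation}\label{small}
|\jD(\zeta-\zeta_*)|_{\sigma-1}\ls\eps,\qquad|\na^2\zeta|_{\sigma-2}\ls\eps N,\qquad|\jD v|_{s-3/2}\ls\eps N^{1/2}.
\end{equation}

Fix $\zeta_\infty\in H^\infty$ close to $\zeta_*$ in $H^{s+1}$. We identify $\mathcal S$ with $\Omega$ through $(x,z)\mapsto(x,Y)$, where
\[
Y=-zb+(1+z)\zeta_\infty+E(\zeta-\zeta_\infty).
\]
Then $\p_zY\ge c>0$. For $z\le-1/2$ this map is smooth and independent of $U$.

\begin{lemma}\label{ell}
Given a vector field $F$ on $\Omega$, let $u$ vanish on $\Gamma$ and be such that $\na u-F$ is divergence free and tangent to the bottom. Put $\cT F=(\na u-F)\cdot\n$. Then
\begin{align*}
\|\na u\|_r&\ls\|F\|_r&&(0\le r\le\sigma-\tfrac12),\\
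\|\na u\|_{B^r}&\ls\|F\|_{B^r}&&(0\le r\le\tfrac{d+1}2),\\
|\cT F|_r&\ls\|F\|_{r+1/2}&&(0\le r\le\sigma-1).
\end{align*}
The difference of the operators of two surfaces $\zeta,\zeta'$ obeys these bounds with the additional factor $|\jD(\zeta-\zeta')|_{\sigma-1}$. In the second bound the factor $|\zeta-\zeta'|_{B^{s_c}}$ suffices.
\end{lemma}

\begin{proof}
On $\mathcal S$ the equation is $\dv(A\na u-F')=0$, where $F'$ is the Piola transform of $F$. The last component of $A\na u-F'$ vanishes at $z=-1$ and equals $J\cT F$ at $z=0$. The symmetric matrix $A$, like all coefficients of the change of variables, is an analytic function of $\na Y$.

For $U=U_*$ we have $A_*\in C_b^\infty+H^{s+1/2}(\mathcal S)$. By classical elliptic regularity, $F'\mapsto\na u$ is bounded on $H^r$ for $0\le r\le s+\frac12$. This map is symmetric, so it is also bounded for $-\frac12<r<0$. By interpolation it is bounded on the spaces $B^r$ of the statement. Hence it is bounded for $\|\cdot\|_r$, uniformly in $N$.

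By \eqref{rules} and \eqref{small}, multiplication by $A-A_*$ has norm $O(\eps)$ on all these spaces. A Neumann series gives the first two bounds and the estimates of differences. The third bound follows by taking traces. When $r=0$ we use that a divergence free field in $H^{1/2}(\mathcal S)$ has a normal trace in $L^2$.
\end{proof}

A scalar source $h$, and Neumann data on the bottom, can be included in $F'$ by adding the gradient of the solution of the flat mixed problem. This gradient is one derivative smoother than $h$.

\section{The Dirichlet--Neumann operator and the pressure}

\begin{lemma}\label{DN}
We have
\begin{align}
|\cN f|_{r-1}+|\nt f|_{r-1}&\ls|\jD f|_{r-1}\ls N|f|_r&&(1\le r\le\sigma),\label{N1}\\
|[\cN,c]f|_r&\ls N|c|_{\sigma-1}|f|_r&&(\tfrac12\le r\le\sigma-2),\label{N2}\\
|[\cN,\nt]f|_{r-1}&\ls N^2|f|_r&&(\tfrac32\le r\le\sigma-1).\label{N3}
\end{align}
The difference of the operators of two surfaces obeys \eqref{N1} with the additional factor $|\jD(\zeta-\zeta')|_{\sigma-1}$.
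\end{lemma}

\begin{proof}
Take $F=-\na Ef$ in Lemma \ref{ell}. Then $\tilde f=Ef+u$ and $\cN f=\cT F$. Also $\nt=c(\na\zeta)\na_x$ with $c$ analytic. This gives \eqref{N1} and the last assertion. With the Poincar\'e inequality and the bound in $B^{(d-1)/2}$, it also gives
\[
\|\tilde f\|_{r+1/2}\ls|f|_r\qquad(\tfrac12\le r\le\sigma).
\]
Since $\Delta(\tilde c\tilde f)=\dv(2\tilde f\na\tilde c)$, we have
\[
[\cN,c]f=-f\cN c-\cT(2\tilde f\na\tilde c),
\]
and \eqref{N2} follows. Next, differentiate $\dv(A\na\tilde f)=0$ in $x$. This shows that $[\p_x,J\cN]f=J\cT F$ with $F'=-(\p_xA)\na\tilde f$, and $\|F'\|_{r-1/2}\ls N^2|f|_r$. With \eqref{N2} this gives \eqref{N3}.
\end{proof}

Put $W=\na(P+gy)$, so that $W=-a\n+ge_{d+1}$ on $\Gamma$.

\begin{lemma}\label{press}
We have $\|\na v\|_{s-1}\ls N^{1/2}$ and $|W|_{s-1}+|a-g|_{s-1}\ls1$. Moreover,
\begin{gather}
\p_\n v=\cN v+O_{s-3/2}(1),\qquad \p_\n W=\cN W+O_{s-3/2}(N),\label{dn}\\
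|W-W'|_{B^{d/2}}+|a-a'|_{B^{d/2}}\ls\dd(U,U').\label{lip}
\end{gather}
In particular $a\to g$ at infinity, and $m$ is continuous on $\cX^s$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{ell} with $r=0$ to $\phi-\psi(x)$. It gives $\|v\|_{L^2}\ls|\na\psi|_{L^2}\ls|v|_{L^2}\ls1$. By local regularity, $v$ is bounded in every Sobolev space near the bottom. The components of $v$ are therefore harmonic functions with smooth bounded Neumann data. Lemma \ref{ell} gives the first part of \eqref{dn}, and
\[
\|\na v\|_{s-1}\ls N^{1/2},\qquad\|\na v\|_{B^{d/2}}\ls1.
\]
Put $h=|\na v|^2$. Then $\|h\|_{s-1}\ls N$. Also $\|h\|_{B^{(d-1)/2}}\ls1$, because $B^{d/2}\cdot B^{d/2}\subset B^{(d-1)/2}$ in dimension $d+1$. Hence the source $h$ can be written as $\dv F$ with $\|F\|_{s-1/2}\ls1$.

The function $P+gy$ has trace $g\zeta$ and smooth bounded Neumann data. So $\|W\|_{s-1/2}\ls1$, and $W$ is bounded in every Sobolev space near the bottom. Since $\Delta W_j=-\p_jh$, Lemma \ref{ell} with $F=-he_j$ gives the second part of \eqref{dn}.

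The estimates in $L^2$, near the bottom and in Besov spaces used only $|\zeta|_{B^{s_c}}$ and $|v|_{B^{s_c-1/2}}$. Each of them is linear or bilinear, with operators which are Lipschitz in $\zeta\in B^{s_c}$. Taking differences gives \eqref{lip}.
\end{proof}

\begin{lemma}\label{Da}
$\Delta_\Gamma a=a\cN H+O_{s-5/2}(N^2)$.
\end{lemma}

\begin{proof}
From $\na P=-a\n$ on $\Gamma$ and \eqref{P} we get
\[
\dv_\Gamma W=-aH,\qquad\p_\n W=(aH-|\na v|^2)\n-\nt a.
\]
By \eqref{dn}, \eqref{N3} and \eqref{N2}, modulo $O_{s-5/2}(N^2)$,
\[
-\Delta_\Gamma a\equiv\dv_\Gamma\p_\n W\equiv\dv_\Gamma\cN W\equiv\cN\dv_\Gamma W\equiv-a\cN H.\qedhere
\]
\end{proof}

\begin{lemma}\label{Dt}
Along a smooth solution, for $1\le r\le s-\frac12$,
\[
|[D_t,\cN]f|_{r-1}+|[D_t,\nt]f|_{r-1}\ls N^{3/2}|f|_r.
\]
\end{lemma}

\begin{proof}
We have the standard identities
\begin{equation}\label{kin}
D_t\n=-\n_j\nt v_j,\qquad[D_t,\nt]f=-(\nt v_j)\nt_jf-\n\,(D_t\n\cdot\nt f).
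\end{equation}
Differentiate $\int_\Omega\na\tilde f\cdot\na\varphi=\int_\Gamma\varphi\,\cN f$ in time, with $D_t\varphi=0$. This gives
\[
[D_t,\cN]f=\cT\big(2(\na v)\na\tilde f\big)-(\dv_\Gamma v)\cN f.
\]
Lemmas \ref{ell}, \ref{DN} and \ref{press} conclude the proof.
\end{proof}

\section{The quasilinear system and the energy estimates}

\subsection{The quasilinear system}
Write $s=3k+3$ and set
\begin{gather*}
\xi=\cN\cA^kH,\qquad q=\cA^kD_tH,\\
|(\xi,q)|_\kappa=|\xi|_{L^2}+\sqrt\kappa|\na\xi|_{L^2}+|\na q|_{H^{-1/2}},\\
\cE(U)=|\zeta|_{H^s}+\sqrt\kappa|\zeta|_{H^{s+1}}+|v|_{H^{s-1/2}}.
\end{gather*}
We say that $U$ is \emph{$M$-controlled} if
\[
\dd(U,U_*)\le\eps,\qquad\cE(U)\le\eps M,\qquad N:=M^{1/(s-s_c)}\in[\eps^{-4},\La].
\]
We then put $\rho=N/\La\in[\La^{-1},1]$. Such a state satisfies \eqref{H} in two ways: with $\sigma=s$ and the parameter $N$, and with $\sigma=s+1$ and the parameter
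\[
N_1=(\La M)^{1/(s+1-s_c)}\in[N,\rho^{1/2}\La].
\]

\begin{proposition}\label{system}
A smooth $M$-controlled solution satisfies $|(\xi,q)|_\kappa\ls M$ and
\[
D_t\xi=\cN q+R_1,\qquad D_tq=\kappa\Delta_\Gamma\xi-a\xi+R_2,
\]
with $|(R_1,R_2)|_\kappa\ls\rho^{1/4}\La^{1/2}M$.
\end{proposition}

\begin{proof}
By \eqref{kin}, $D_tH=\cL v$, where
\begin{equation}\label{L}
\begin{aligned}
\cL w&=-\n\cdot\Delta_\Gamma w-2\Pi:\nt w\\
&=-\Delta_\Gamma(w\cdot\n)-|\Pi|^2w\cdot\n+w\cdot\nt H.
\end{aligned}
\end{equation}
The first form gives $D_tH=O_{s-5/2}(N^{3/2})$. With \eqref{kin}, it also gives $[D_t,\cL]v=O_{s-5/2}(N^2)$. Euler's equation on $\Gamma$ reads
\[
D_tv=a\n-ge_{d+1}-\kappa(\nt H+\n\,\cN H).
\]
Since $\cL e_{d+1}=0$, the second form in \eqref{L} and Lemma \ref{Da} give
\[
D_t^2H+\kappa\cA H+a\cN H=R'+R'',
\]
where $R'=O_{s-5/2}(N^2)$ and $R''=\kappa(|\Pi|^2\cN H-|\nt H|^2)$. As $\cA^{k+1}H=-\Delta_\Gamma\xi$, the system holds with
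\begin{align*}
R_1&=[D_t,\cN\cA^k]H,\\
R_2&=[D_t,\cA^k]D_tH-[\cA^k,a\cN]H+\cA^kR'+\cA^kR''.
\end{align*}
We expand each commutator over the first order factors $\cN$ and $\nt$.

First use the parameter $N$, for which $H=O_{s-2}(N)$. Lemma \ref{Dt} gives $R_1=O_0(N^{s-1/2})$. The first three terms of $R_2$ are $O_{1/2}(N^{s-1})$. For the second of them, we start from $H=O_{s-5/2}(N)$ and use \eqref{N2} and \eqref{N3}. So these terms are $O(N^{1/2}M)$ in $L^2$ and $H^{1/2}$ respectively.

Next use the parameter $N_1$. Then $H=O_{s-1}(N_1)$, $R_1=O_1(N_1^{s-1/2})$ and $R''=O_{s-5/2}(\kappa N_1^4)$. Hence
\[
\sqrt\kappa|R_1|_{H^1}\ls N_1^{1/2}M,\qquad|\cA^kR''|_{H^{1/2}}\ls\kappa N_1^{3/2}\La M\le N_1^{1/2}M.
\]
Finally $N_1^{1/2}\le\rho^{1/4}\La^{1/2}$. The bound on $(\xi,q)$ follows from \eqref{N1} in the same way.
\end{proof}

\begin{proposition}\label{coer}
If $\eps$ is small enough, every smooth $M$-controlled state satisfies
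\[
\cE(U)\le C|(\xi,q)|_\kappa+\eps M/4.
\]
\end{proposition}

\begin{proof}
By \eqref{geo}, $\xi$ is a product of operators applied to $\na^2\zeta$. Replace each of them by the corresponding operator of $\zeta_*$. By \eqref{small} and Lemma \ref{DN}, the error is $O_{\sigma-s}(\eps^2N^{s-1})$. The resulting operators are fixed and elliptic. Using both parameters $N$ and $N_1$, we get
\[
|\zeta|_{H^s}+\sqrt\kappa|\zeta|_{H^{s+1}}\ls|(\xi,0)|_\kappa+\eps^2M+|\zeta|_{L^2}.
\]
In the same way $q=-\cA_*^k(\n_*\cdot\Delta_{\Gamma_*}v)+O_{1/2}(\eps^2N^{s-3/2})$, so
\[
|\n_*\cdot v|_{H^{s-1/2}}\ls|\na q|_{H^{-1/2}}+\eps^2M+|v|_{H^{s-3/2}}.
\]
Let $\pi$ be the projection on the tangent plane. As $\na v$ is symmetric, $\pi\p_\n v=\n_j\nt v_j$. With \eqref{dn} this gives
\[
\pi_*\cN_*v=\n_{*j}\nt_*v_j+O_{s-3/2}(\eps^2N^{1/2}).
\]
By \eqref{N2}, $[\cN_*,\pi_*]$ is bounded on $H^{s-3/2}$. The ellipticity of $\cN_*$ then bounds $|\pi_*v|_{H^{s-1/2}}$ by the same quantity as $|\n_*\cdot v|_{H^{s-1/2}}$. We absorb $|v|_{H^{s-3/2}}$ by interpolation, and note that $|\zeta|_{L^2}+|v|_{L^2}\ls1\le\eps^2M$. Thus $\cE\ls|(\xi,q)|_\kappa+\eps^2M$.
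\end{proof}

From now on $\eps$ is fixed, and constants may depend on it.

\subsection{The critical norm}
In the rest of this section, $U$ is a smooth solution on an interval $I$ starting at $t_0$. We assume that it is $M(t)$-controlled, with
\[
M(t)=M(t_0)e^{\gamma'\La^{1/2}(t-t_0)},\qquad\rho(t)\le\omega_0.
\]
Here $\gamma'>0$ is fixed and $\omega_0$ is a small constant. Then
\begin{equation}\label{int}
\|\na v\|_{L^\infty}+|\na V|_{B^{d/2}}\ls N^{1/2},\qquad\int_IN^{1/2}dt\ls1.
\end{equation}
We also fix an $M(t_0)$-controlled state $U^\flat$, independent of $t$, such that
\begin{equation}\label{flat}
|(\na\zeta^\flat,\na v^\flat,W^\flat)|_{B^{s_c}}\ls1,\qquad\dd(U(t_0),U^\flat)\ls\rho(t_0)^{s-s_c}+\La^{-1/2}.
\end{equation}
By Lemma \ref{press}, the first condition holds uniformly on a small ball of $\cX^s$ about $U_*$. We use the transport estimate \cite[Theorem 3.14]{BCD}: for $0<r\le s_c$,
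\begin{equation}\label{transp}
|f(t)|_{B^r}\le|f(t_0)|_{B^r}+\int_{t_0}^t\big(C|\na V|_{B^{d/2}}|f|_{B^r}+|D_tf|_{B^r}\big)dt'.
\end{equation}

\begin{lemma}\label{crit}
On $I$ we have $\dd(U,U^\flat)\ls\rho^{s-s_c}+\La^{-1/4}\ls\rho^{1/4}$.
\end{lemma}

\begin{proof}
Write $\dd=\dd(U,U^\flat)$, $L=\omega_0\La\ge N$ and $Q=\dd+L^{s_c-s}M$. By \eqref{interp} with the parameter $L$, and by Lemma \ref{press},
\[
|v-v^\flat|_{B^{s_c}}+|W-W^\flat|_{B^{s_c-1/2}}\ls L^{1/2}Q.
\]
For the same parameter, $H=O_{s-2}(1+LQ)$. Hence $\kappa|\na\tilde H|_{B^{s_c-1/2}}\ls1+L^{1/2}Q$. Apply \eqref{transp} to
\[
D_t(\zeta-\zeta^\flat)=v_y-V\cdot\na\zeta^\flat,\qquad D_t(v-v^\flat)=-W-\kappa\na\tilde H-V\cdot\na v^\flat.
\]
We get, with $C$ independent of $\omega_0$,
\[
\dd(t)\le\dd(t_0)+C\int_{t_0}^t\Big(1+\omega_0^{1/2}\La^{1/2}\big(\dd+(\rho/\omega_0)^{s-s_c}\big)\Big)dt'.
\]
Choose $\omega_0$ with $C\omega_0^{1/2}\le\gamma'/(4(s-s_c))$. Gronwall's lemma gives
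\[
\dd(t)\ls\rho(t)^{s-s_c}+(\dd(t_0)+\La^{-1/2})\big(\rho(t)/\rho(t_0)\big)^{1/4}.
\]
We conclude with \eqref{flat} and $\La^{-1}\le\rho\le1$.
\end{proof}

By \eqref{lip}, it follows that $|(a-a^\flat)\xi|_{H^{1/2}}\ls\rho^{1/4}\La^{1/2}M$. So we may replace $a$ by $a^\flat$ in Proposition \ref{system}:
\begin{equation}\label{lin}
D_t\xi=\cN q+R_1,\qquad D_tq=\kappa\Delta_\Gamma\xi-a^\flat\xi+R_2,
\end{equation}
where $R=(R_1,R_2)$ still satisfies $|R|_\kappa\ls\rho^{1/4}\La^{1/2}M$.

\subsection{The sharp growth rate}

\begin{lemma}\label{linear}
Let $\bar m>0$, $a^\flat\ge-\bar m$ and $\gamma_+>\gamma(\bar m)$. If $\omega_0$ is small enough, every smooth solution $(\xi,q)$ of the linear system \eqref{lin} satisfies
\[
|(\xi,q)(t)|_\kappa\ls e^{\gamma_+\La^{1/2}(t-t_0)}|(\xi,q)(t_0)|_\kappa+\int_{t_0}^te^{\gamma_+\La^{1/2}(t-t')}|R(t')|_\kappa\,dt'.
\]
\end{lemma}

\begin{proof}
In this proof, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $L^2(\Gamma)$, on which $\cN$ is self-adjoint and nonnegative. Since $\gamma(\bar m)^2=\max_{p\ge0}p(\bar m-p^2)$, there are $\mu,c>0$ with
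\begin{equation}\label{sym}
p^2-\bar m+\frac{\gamma_+^2}{p+\mu}\ge c(1+p^2)\qquad(p\ge0).
\end{equation}
Put $w=(\cN+\mu\La)^{-1}\xi$ and
\[
K=\langle\cN q,q\rangle,\qquad S=\kappa|\nt\xi|^2+\langle a^\flat\xi,\xi\rangle,\qquad Q=\gamma_+^2\La\langle w,\xi\rangle.
\]
By the trace theorem and Dirichlet's principle, $K\approx|\na q|_{H^{-1/2}}^2$. Also $Q\ls|\xi|^2$.

Extend $\n$ to a field $Z$ which vanishes near the bottom and satisfies $\|\na Z\|_{L^\infty}\ls N$. Rellich's identity gives
\[
|\nt\xi|^2-|\cN\xi|^2=\int_\Omega\big((\dv Z)\na\tilde\xi-2(\na Z)\na\tilde\xi\big)\cdot\na\tilde\xi=O(N)\langle\cN\xi,\xi\rangle.
\]
Hence $\kappa|\nt\xi|^2=\kappa|\cN\xi|^2+O(\rho)(|\xi|^2+\kappa|\cN\xi|^2)$. Apply \eqref{sym} to the operator $\cN/\La$. For small $\omega_0$ we get $S+Q\approx|\xi|^2+\kappa|\nt\xi|^2$. Therefore
\[
\mathcal F:=K+S+2Q\approx|(\xi,q)|_\kappa^2,\qquad\mathcal F\ge K+Q.
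\]

On functions transported by the flow, the forms $|f|^2$, $|\nt f|^2$ and $\langle\cN f,f\rangle$ vary at the relative rate $O(\|\na v\|_{L^\infty})$. Also $|D_ta^\flat|\ls1$. Since
\[
\langle w,\xi\rangle=\max_f\big(2\langle\xi,f\rangle-\langle(\cN+\mu\La)f,f\rangle\big),
\]
the motion of $\Gamma$ contributes $O(N^{1/2})|\xi|^2$ to $Q'$. The principal terms of $K'$ and $S'$ cancel, and
\[
\mathcal F'=4\gamma_+^2\La\langle w,\cN q\rangle+O(N^{1/2}\mathcal F)+O(|R|_\kappa\sqrt{\mathcal F}).
\]
As $\langle\cN w,w\rangle\le\langle w,\xi\rangle$, the first term is at most
\[
4\gamma_+\La^{1/2}\sqrt{KQ}\le2\gamma_+\La^{1/2}\mathcal F.
\]
Gronwall's lemma and \eqref{int} finish the proof.
\end{proof}

\section{The nonlinear equations: lower bound on the existence time}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\alpha=0$ and $U_*=U^\flat=U_0$. Let $\bar m>\max(m(U_0),0)$ and $\gamma'>\gamma_+>\gamma(\bar m)$. Put $M(t)=M_0e^{\gamma'\La^{1/2}t}$, and define $T$ by $\rho(T)=\omega$. The constants $M_0$ (large) and $\omega\le\omega_0$ (small) will not depend on $\kappa$. Thus
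\[
T=\frac{\log\big((\omega\La)^{s-s_c}/M_0\big)}{\gamma'\La^{1/2}}=\Big(\frac{s-s_c}{2\gamma'}+o(1)\Big)\ell_\kappa.
\]
Consider a smooth datum within $\La^{-1/2}$ of $U_0$ in $\cX^s$. It is controlled by a constant independent of $\kappa$ and $M_0$, so $|(\xi,q)(0)|_\kappa\ls1$.

As long as $t\le T$ and the solution is $M(t)$-controlled, Lemmas \ref{crit} and \ref{linear} give
\begin{align*}
\dd(U,U_0)&\ls\omega^{1/4},\\
|(\xi,q)|_\kappa&\ls e^{\gamma_+\La^{1/2}t}+\omega^{1/4}M\le(M_0^{-1}+\omega^{1/4})M.
\end{align*}
By Proposition \ref{coer}, we can choose $M_0$ and $\omega$ so that
\[
\cE(U)\le\eps M/2,\qquad\dd(U,U_0)\le\eps/2,\qquad|\na\zeta-\na\zeta_0|_{L^\infty}\le\delta.
\]
By continuity and (W2), the solution exists on $[0,T]$ and obeys these bounds there. Now let the smooth datum tend to $U_0$, with $\kappa$ fixed. By (W1) and (W2), the same holds for the solution issued from $U_0$. Hence $T^\delta_\kappa(U_0)\ge T$ for small $\kappa$. It remains to let $\gamma'$ decrease to $\gamma(\max(m(U_0),0))$.
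\end{proof}

\section{Instability at the capillary scale}

\begin{proposition}\label{inst}
Let $U_*$ be smooth with $m(U_*)>0$. Let $\eta>0$ and let $\mathbf e\in\R^d$ be a unit vector. There are $\delta>0$ and a ball $\mathcal B\subset\cX^s$ about $U_*$ with the following property.

Let $U^\flat\in\mathcal B$ be smooth with $\inf(1+\alpha\cdot\na\zeta^\flat)>0$, and let $x_0$ be a minimum point of $a^\flat$. For small $\kappa$ there are a time $t_\kappa\le(1+\eta)\theta(U^\flat)\ell_\kappa$ and a nonempty open set $\mathcal O_\kappa\subset\cX^s$, converging to $U^\flat$ as $\kappa\to0$, such that every datum in $\mathcal O_\kappa$ has either $T_\kappa\le t_\kappa$ or
\begin{equation}\label{concl}
\min_{|x-x_0|\le\kappa^{1/8}}\p_{\mathbf e}\big(\zeta(t_\kappa)-\zeta^\flat\big)(x)\le-\delta.
\end{equation}
\end{proposition}

\begin{proof}
We add to $U^\flat$ a wave packet which is small in $\cX^s$ and large in $\cX^{s+3}$. We follow it at the level $s+3$ until it is large in $\cX^s$, and then at the level $s$. The second stage makes the conclusion stable under perturbations in $\cX^s$.

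Thus we use Section 4 with $j\in\{s,s+3\}$ in place of $s$, and with the same $\eps$. We write $\xi_j,q_j,\cE_j$ accordingly. Choose $\mathcal B$ so that $\dd(U^\flat,U_*)\le\eps/4$, $m(U^\flat)\approx m(U_*)$, and the first bound in \eqref{flat} holds on $\mathcal B$. Implicit constants do not depend on $U^\flat$, nor on the small amplitude $\omega$ below. Constants depending on $U^\flat$ are written $C^\flat$, and $\kappa$ is small in terms of $U^\flat$ and $\omega$.

\medskip
{\bf Step 1.} \emph{The wave packet.} Put $m=m(U^\flat)$ and
\[
\beta_{s+3}=\frac1{10(s+3)},\qquad\beta_s=\frac{\beta_{s+3}}3,\qquad\gamma_\pm=(1\pm\eta')\gamma(m).
\]
Here $\eta'\in(0,1)$ is so small that $(1+\beta_s)\gamma_->\gamma_+$. With $\tau=\La^{1/2}t$, set
\[
\ee(t)=\omega e^{\gamma_-(\tau-\tau_\kappa)},
\]
where $\tau_\kappa=\La^{1/2}t_\kappa$ is defined by $\ee(0)=\La^{s_c-s-\eta'}$. For small $\eta'$ we have $t_\kappa\le(1+\eta)\theta(U^\flat)\ell_\kappa$.

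Let $J_0$ and $\lambda(p)=(\mathsf h^{il}p_ip_l)^{1/2}$ be computed from $\zeta^\flat$ at $x_0$. Let $p_0$ be a multiple of $\mathbf e$ with $\lambda(p_0)^2=m/3$. Put $\chi(p)=\chi_0(p-p_0)+\chi_0(p+p_0)$, where $\chi_0\ge0$ is a fixed radial bump function. Its support is so small that
\[
\gamma_p:=\sqrt{\lambda(p)(m-\lambda(p)^2)}\ge(1-\eta'/2)\gamma(m)\quad\text{on }\operatorname{supp}\chi.
\]
Define a real function $\Psi$ by
\[
\widehat\Psi(\tau,p)=2\omega e^{-\gamma_p\tau_\kappa}\sinh(\gamma_p\tau)\,i(p\cdot\mathbf e)\chi(p).
\]
For $0\le\tau\le\tau_\kappa$ and every $l$,
\begin{equation}\label{wt}
|\langle x\rangle\na^l(\Psi,\p_\tau\Psi)|_{L^2}\ls\ee.
\end{equation}
Given a solution $U$, let $\dot x(t)=V(t,x(t))$ with $x(0)=x_0$, and put
\begin{align*}
w^0&=\La^{-1}\Psi\big(\tau,\La(x-x(t))\big),\\
u^0&=\La^{-3/2}\big(\lambda(D)^{-1}\p_\tau\Psi\big)\big(\tau,\La(x-x(t))\big).
\end{align*}
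The pair $(\xi_j^0,q_j^0)=\lambda(D)^j(w^0,u^0)$ solves \eqref{lin} with $R=0$, after $V$, $\cN$, $\Delta_\Gamma$, $a^\flat$ are replaced by $\dot x$, $\lambda(D)$, $-\lambda(D)^2$, $-m$.

Let $M_j=K_j\La^{j-s_c}\ee$, with constants $K_j\ge1$ chosen below. Suppose that $U$ is $M_j$-controlled at the level $j$, that $\dd(U,U^\flat)\ls\rho^{1/4}$, and that $|x(t)-x_0|\ls t_\kappa$. We claim that $(\xi^0_j,q^0_j)$ solves \eqref{lin} with a source $R^0$ such that
\begin{equation}\label{res}
|R^0|_\kappa\ls\rho^{1/10}\La^{1/2}M_j.
\end{equation}
Indeed, $|V-\dot x|\ls N^{1/2}|x-x(t)|$ and $|\na V|\ls N^{1/2}$. If $c$ is a smooth function of $\na\zeta$, then
\[
|c-c^\flat(x_0)|\ls\rho^{1/4}+|x-x(t)|,\qquad|\na^lc|\ls(\rho\La)^l\quad(l=1,2).
\]
Moreover $a^\flat$ is Lipschitz. With \eqref{wt}, this bounds all errors except the one coming from
\[
\mathsf r=J\cN q^0_j-J_0\lambda(D)q_j^0.
\]

In the coordinates $(x,z)$ with $z=y-\zeta$, the Dirichlet form has a matrix $A$ depending only on $\na\zeta$. Let $A_0$ be its value at $\na\zeta^\flat(x_0)$. Let $u$ solve $\dv(A_0\na u)=0$ in $z<0$ with trace $q_j^0$. It decays like $e^{c\La z}$, and its conormal derivative is $J_0\lambda(D)q_j^0$. If $\chi_1(z)$ is a fixed cutoff equal to $1$ near $0$, then
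\[
\int\mathsf r f\,dx=\iint A\na(\chi_1u)\cdot\na\tilde f-A_0\na u\cdot\na(\chi_1\tilde f).
\]
Hence $|\mathsf r|_{H^{-1/2}}\ls\rho^{1/4}M_j$. By \eqref{N1} with the parameter $\La$, also $|\mathsf r|_{H^2}\ls\La^{5/2}M_j$. Interpolation gives $|\mathsf r|_{H^r}\ls\rho^{1/10}\La^{r+1/2}M_j$ for $r=0,1$, and \eqref{res} follows.

\medskip
{\bf Step 2.} \emph{Comparison with the packet.} Suppose that a smooth solution satisfies, at a time $t_0$ with $M_j(t_0)\ge\La$ and $|x(t_0)-x_0|\ls t_\kappa$,
\begin{equation}\label{comp}
\cE_j\le\eps M_j/2,\qquad|(\xi_j-\xi_j^0,q_j-q_j^0)|_\kappa\ls\ee^{\beta_j}M_j,
\end{equation}
and $\dd(U,U^\flat)\ls\ee+\La^{-1/2}$. Let $K_j$ be large, and then $\omega$ small. We claim that \eqref{comp}, with a larger implicit constant, and
\begin{equation}\label{de}
\dd(U,U^\flat)\ls\ee+\La^{-1/4}
\end{equation}
hold for $t_0\le t\le t_\kappa$, as long as the solution exists.

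Indeed, while $U$ is $M_j$-controlled, Lemma \ref{crit} gives \eqref{de}. By \eqref{res}, the difference in \eqref{comp} solves \eqref{lin} with a source $O(\ee^{\beta_j}\La^{1/2}M_j)$. As a function of $\tau$, the quantity $\ee^{\beta_j}M_j$ grows at the rate $(1+\beta_j)\gamma_->\gamma_+$. So Lemma \ref{linear} gives the second bound in \eqref{comp}. By Proposition \ref{coer},
\[
\cE_j\le\big(CK_j^{-1}+C(K_j)\omega^{\beta_j}+\eps/4\big)M_j\le\eps M_j/2.
\]
Also $\dd(U,U_*)\le\eps/2$, so that $\Gamma$ remains a graph over $x$. The claim follows by continuity.

\medskip
{\bf Step 3.} \emph{Freezing the operators.} Modulo smoothing operators, $\cN$ and $\Delta_\Gamma$ for the smooth surface $\zeta^\flat$ are classical elliptic pseudodifferential operators. Let $T$ be a product, of order $l$, of these operators and of $-J^{-1}\mathsf h^{ii'}\p_i\p_{i'}$. By G\aa rding's inequality, $|Tf|_{H^r}\approx|f|_{H^{r+l}}$ for $r\ge0$, up to $C^\flat|f|_{L^2}$. By \eqref{wt}, $T$ acts on the packet as its principal symbol frozen at $x_0$, with a relative error $C^\flat(\La^{-1}+t_\kappa)\le\La^{-1/4}$.

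Assume \eqref{comp}, \eqref{de} and $\ee\ge\La^{-1/8}$. For the parameter $\La$ we have
\begin{gather*}
|\jD(\zeta-\zeta^\flat)|_{j-1}\ls\ee,\qquad|\na^2\zeta|_{j-2}\ls\La\ee,\\
|\jD v|_{j-3/2}\ls\La^{1/2}\ee,\qquad|D_tH|_{j-5/2}\ls\La^{3/2}\ee.
\end{gather*}
In $\xi_j$ and $q_j$, replace the operators acting on $\na^2\zeta$ and $D_tH$ by those of $\zeta^\flat$. By Lemma \ref{DN}, the errors are $O(\ee M_j)$ in $L^2$ and $H^{1/2}$. Ellipticity then gives
\begin{equation}\label{close}
|\zeta-\zeta^\flat-J_0w^0|_{H^j}+|D_tH-\lambda(D)^3u^0|_{H^{j-5/2}}\ls\ee^{\beta_j}M_j.
\end{equation}
The lower order terms, of size $C^\flat\La^{3/2}\ee$, have been absorbed using $j-s_c>3$.

\medskip
{\bf Step 4.} \emph{The two stages.} Take the datum $(\zeta^\flat,\psi^\flat+u^0(0))$. It tends to $U^\flat$, since $|u^0(0)|_{H^{s+1/2}}\ls\La^{-\eta'}$. Its distance $\dd$ to $U^\flat$ is at most $\La^{-1/2}$. We have $w^0(0)=0$ and $M_{s+3}(0)\ge\La^2$. By \eqref{L},
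\[
D_tH=\cA\psi-|\Pi|^2\cN\psi+\nt\psi\cdot\nt H.
\]
Since $\ee(0)^{\beta_{s+3}}\ge\La^{-1/10}$, the first paragraph of Step 3 gives \eqref{comp} at $t_0=0$ for $j=s+3$, if $K_{s+3}$ is large.

Define $t_1$ by $\ee(t_1)=\La^{-1/8}$. By Step 2, $\dd(U,U^\flat)\ls\La^{-1/8}$ up to the time $t_1$. So the surface remains a graph over $X$ with bounded slope, and the solution exists on $[0,t_1]$ by (W2).

At the time $t_1$, the two differences in \eqref{close} are $O(\ee)$ in $H^{s_c}$ and $O(\La^{3/2}\ee)$ in $H^{d/2}$. Interpolate with \eqref{close} for $j=s+3$. As $s>d/2+4$, the latter bound has weight at least $1/3$. We obtain, for $r=0,1$,
\[
\La^{-r}|\zeta-\zeta^\flat-J_0w^0|_{H^{s+r}}+|D_tH-\lambda(D)^3u^0|_{H^{s-5/2}}\ls\ee^{1+\beta_s}\La^{s-s_c}.
\]
Freezing the operators in $\xi_s,q_s$ as in Step 3 yields the second bound of \eqref{comp} for $j=s$. Interpolation between \eqref{de} and the bound on $\cE_{s+3}$ gives $\cE_s\ls\La^{s-s_c}\ee$. Hence $\cE_s\le\eps M_s/4$ at the time $t_1$, if $K_s$ is large.

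By (W1), these bounds at the level $s$, as well as \eqref{de} and $\int_0^{t_1}|\na V|_{B^{d/2}}\ls1$, hold up to a factor $2$ for all data in a small $\cX^s$-neighborhood $\mathcal O_\kappa$ of our datum. We take its diameter less than $\La^{-1}$. Again by (W1), it suffices to prove \eqref{concl} for smooth data in $\mathcal O_\kappa$ with $T_\kappa>t_\kappa$. For these, Step 2 applies on $[t_1,t_\kappa]$ with $j=s$. So \eqref{de} holds on $[0,t_\kappa]$, and \eqref{close} holds at $t_\kappa$ with $j=s$ and $\ee=\omega$.

\medskip
{\bf Step 5.} \emph{The slope at the time $t_\kappa$.} The function $w=\zeta-\zeta^\flat$ satisfies
\[
D_tw=\big[v_y-v_y^\flat-(V-V^\flat)\cdot\na\zeta^\flat\big]+\big[v_y^\flat-V^\flat\cdot\na\zeta^\flat\big].
\]
The first bracket is $O(\ee+\La^{-1/4})$ in $B^{s_c-1/2}$, and the second is bounded in $B^{s_c}$. By \eqref{transp}, $w(t_\kappa)=w'+w''$ with
\[
|w'|_{B^{s_c-1/2}}\ls\La^{-1/2}\omega,\qquad|w''|_{B^{s_c}}=o(1)\quad(\kappa\to0).
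\]
Let $S$ be a smooth projection on the frequencies below $\La/L$, with $L$ so large that $Sw^0=0$. By Bernstein's inequality and \eqref{close},
\begin{align*}
|\na(w-J_0w^0)|_{L^\infty}&\le|S\na w|_{L^\infty}+|(1-S)\na(w-J_0w^0)|_{L^\infty}\\
&\ls\big(L^{-1/2}+L^{s-s_c}\omega^{\beta_s}\big)\omega+o(1).
\end{align*}
On the other hand,
\[
\p_{\mathbf e}w^0(t_\kappa,x(t_\kappa))=-\frac\omega{(2\pi)^d}\int(p\cdot\mathbf e)^2\chi(p)\,dp+o(1).
\]
Choose $L$ large and then $\omega$ small. Since $|x(t_\kappa)-x_0|\ls t_\kappa$, we get \eqref{concl} with $\delta=c\,\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\alpha=0$, $\eta>0$ and a smooth $U_*$ with $m(U_*)>0$. Let $\delta$ and $\mathcal B$ be given by Proposition \ref{inst}. Smooth states are dense in $\mathcal B$ and $\theta$ is continuous. So for each $n$, the open set
\[
\bigcup_{\kappa<1/n}\operatorname{int}\big\{U_0\in\mathcal B:\ T_\kappa^{\delta/2}(U_0)\le(1+2\eta)\theta(U_0)\ell_\kappa\big\}
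\]
is dense in $\mathcal B$. Since $T^\delta_\kappa$ is monotone in $\delta$, the inequality
\[
\lim_{\delta\to0}\liminf_{\kappa\to0}T^\delta_\kappa/\ell_\kappa\le(1+2\eta)\theta
\]
holds on a residual subset of $\mathcal B$. Countably many such balls have a dense union in $\{m>0\}$, so it holds on a residual subset of $\{m>0\}$. Intersect these sets over a sequence $\eta\to0$, and use Theorem \ref{T1}.
\end{proof}

\section{The Taylor condition over a non-flat bottom}

We construct a surface with a vertical wall such that the Taylor condition fails on the wall and nowhere else.

\begin{lemma}\label{wall}
If $b$ is not constant, there are a small $\alpha\ne0$, a smooth state $U_*$ and an open ball $\mathcal W\subset\R^d$ such that
\begin{itemize}
\item[(i)] $1+\alpha\cdot\na\zeta_*\ge0$, with equality on $\mathcal W$;
\item[(ii)] $m(U_*)>0$, and $\inf_{\R^d\setminus\mathcal W}a_*>0$.
\end{itemize}
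\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{The flow along the bottom.} A bounded nonconstant function is not convex. So $\na_X^2b$ has a negative direction at some point $O$ of the bottom. Consider the harmonic functions $\phi$ in $\{b<y<1\}$ with $\p_\nu\phi=0$ and with Dirichlet data in $C_c^\infty$ on $y=1$.

Their gradients at $O$ fill the tangent plane. Otherwise some tangent vector $\mathbf t\neq0$ is orthogonal to all of them. Let $\mathcal G(O,\cdot)$ be the Green function of the mixed problem. Its derivative in $O$ along $\mathbf t$ would be harmonic with zero Cauchy data on $y=1$. It would then vanish identically, although it is singular at $O$.

Differentiating $v\cdot\nu=0$ along $v$ turns the last condition in \eqref{P} into
\[
\p_\nu P=\big(g+\na_X^2b(v_X,v_X)\big)\big/\sqrt{1+|\na_Xb|^2}.
\]
We fix $\phi$ so that this is negative at $O$.

\medskip
{\bf Step 2.} \emph{A thin layer with a wall.} We use the coordinate $x$, with $O$ at $x=0$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on $|x|\le1$. Fix $\alpha\ne0$ so small that $|\alpha||\na(\chi(b+h))|\le1/4$ for $0<h\le1$. Choose $Z\in C_c^\infty$, $Z\ge0$, such that
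\[
1+\alpha\cdot(\na b(0)+\na Z)\ge0,
\]
with equality on a ball. A function of $\alpha\cdot x$ times a cutoff in the other variables will do. Let $\chi_1\in C^\infty_c$ equal $1$ near $\operatorname{supp}Z$, and put
\[
\zeta_h=\chi\,(b+h)+\chi_1(x/h)\big(b(0)+\na b(0)\cdot x-b\big)+hZ(x/h).
\]
For small $h$, this surface lies between $b+h/2$ and $1$, and it satisfies (i) on a ball $\mathcal W$ of size $O(h)$. Let $P_h$ be the pressure of the state $(\zeta_h,\phi|_\Gamma)$.

The data in \eqref{P} are bounded uniformly in $h$. Comparison with a concave quadratic polynomial in $y$ gives $|P_h|\le C$. On $|x|\le1$ the function $r=y-b(x)$ lies in $[0,C_1h]$. Take $1\ll A_1\ll A_2\ll A_3$ and $h$ small. The maximum principle on this region gives
\[
|P_h|\le A_1|x|^2+A_2(C_1h-r)+A_3(C_1^2h^2-r^2)\ls|x|^2+h.
\]
By Schauder estimates, a subsequence of $h^{-1}P_h(O+h\,\cdot)$ converges in $C^1_{loc}$ up to the boundary. The limit is a bounded harmonic function in a layer of bounded width. It vanishes on the upper boundary, and its outward derivative on the lower boundary is a negative constant. It is therefore negative, and by Hopf's lemma its outward derivative on the upper boundary is positive. We can thus fix $h$ so that $a<0$ at the center of $\mathcal W$. Set $\zeta_*=\zeta_h$.

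\medskip
{\bf Step 3.} \emph{Raising $a$ outside the wall.} By \eqref{P},
\[
a=(\p_\n-\cN)(\tfrac12|v|^2+gy).
\]
Add $n^{-3/2}\chi_2(x)\cos(nx_1)$ to $\psi$, where $\chi_2\in C_c^\infty$. Call $u$ the added velocity, and put $\varpi=\nt x_1$. The symbolic calculus for $\cN$ gives, uniformly on $\Gamma$,
\begin{align*}
u&=n^{-1/2}\chi_2\big(|\varpi|\,\n\cos(nx_1)-\varpi\sin(nx_1)\big)+O(n^{-3/2}),\\
\p_\n u&=n|\varpi|u+O(n^{-1/2}),
\end{align*}
where each derivative of a remainder costs a factor $n$.

Since $[\cN,v]$ has order zero, $(\p_\n-\cN)(v\cdot u)\to0$. The leading term $n^{-1}\chi_2^2|\varpi|^2$ of $|u|^2$ does not oscillate, so $\cN|u|^2\to0$. Finally $u\cdot\p_\n u\to\chi_2^2|\varpi|^3$. Hence the new Taylor coefficient tends uniformly to $a+\chi_2^2|\varpi|^3$.

Take $\chi_2$ equal to zero at the center of $\mathcal W$, and large on the compact set $\{a\le g/2\}\setminus\mathcal W$. For large $n$ we obtain (ii).
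\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{inst} to the state of Lemma \ref{wall}, with $\mathbf e=\alpha/|\alpha|$ and $\eta/2$ in place of $\eta$. Shrink $\mathcal B$ so that all its states satisfy
\[
m>0,\qquad a>0\ \text{ outside }\mathcal W,\qquad1+\alpha\cdot\na\zeta\le\delta|\alpha|/2\ \text{ on }\mathcal W.
\]
Let $\mathcal U$ be the set of states in $\mathcal B$ with $\inf(1+\alpha\cdot\na\zeta)>0$. It is an open set of data for \eqref{ww}. It contains $((1-\mu)\zeta_*,\psi_*)$ for small $\mu>0$.

If $U^\flat\in\mathcal U$ is smooth, the point $x_0$ lies in $\mathcal W$. For small $\kappa$, \eqref{concl} would then give $1+\alpha\cdot\na\zeta(t_\kappa)<0$ somewhere. By \eqref{geo} the outward normal would point downward there, which is impossible for a solution of \eqref{ww}. Hence $T_\kappa\le t_\kappa$ on $\mathcal O_\kappa$.

It follows that for every $n$ the open set
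\[
\bigcup_{\kappa<1/n}\operatorname{int}\big\{U_0\in\mathcal U:\ T_\kappa(U_0)\le(1+\eta)\theta(U_0)\ell_\kappa\big\}
\]
is dense in $\mathcal U$. The upper bound holds on the intersection of these sets, and the lower bound is Theorem \ref{T1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agrawal, \emph{Angled crested like water waves with surface tension II: Zero surface tension limit}, arXiv:2009.13469.

\bibitem{Ai} A. Ai, \emph{Improved low regularity theory for gravity-capillary waves}, arXiv:2308.16176.

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{On the water-wave equations with surface tension}, Duke Math. J. 158 (2011), 413--499.

\bibitem{AM} D. M. Ambrose and N. Masmoudi, \emph{The zero surface tension limit of two-dimensional water waves}, Comm. Pure Appl. Math. 58 (2005), 1287--1315.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

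\bibitem{BP} R. Bellman and R. H. Pennington, \emph{Effects of surface tension and viscosity on Taylor instability}, Quart. Appl. Math. 12 (1954), 151--162.

\bibitem{BG} K. Beyer and M. G\"unther, \emph{On the Cauchy problem for a capillary drop. I. Irrotational motion}, Math. Methods Appl. Sci. 21 (1998), 1149--1183.

\bibitem{CCFGG} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and J. G\'omez-Serrano, \emph{Finite time singularities for water waves with surface tension}, arXiv:1204.6633.

\bibitem{CS} D. Coutand and S. Shkoller, \emph{Well-posedness of the free-surface incompressible Euler equations with or without surface tension}, J. Amer. Math. Soc. 20 (2007), 829--930.

\bibitem{Eb} D. G. Ebin, \emph{The equations of motion of a perfect fluid with free boundary are not well posed}, Comm. Partial Differential Equations 12 (1987), 1175--1201.

\bibitem{Gr} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. 53 (2000), 1067--1091.

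\bibitem{GS} Y. Guo and W. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. 48 (1995), 861--894.

\bibitem{GT} Y. Guo and I. Tice, \emph{Linear Rayleigh--Taylor instability for viscous, compressible fluids}, SIAM J. Math. Anal. 42 (2010), 1688--1720.

\bibitem{Hao} C. Hao, \emph{Rayleigh--Taylor instability and Hadamard ill-posedness for the rotating free-boundary Euler equations in three dimensions}, arXiv:2611.15083.

\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, \emph{Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations}, arXiv:2309.05625.

\bibitem{La1} D. Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. 18 (2005), 605--654.

\bibitem{La2} D. Lannes, \emph{The Water Waves Problem: Mathematical Analysis and Asymptotics}, Amer. Math. Soc., 2013.

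\bibitem{MZ} M. Ming and Z. Zhang, \emph{Well-posedness of the water-wave problem with surface tension}, J. Math. Pures Appl. 92 (2009), 429--455; arXiv:0806.2433.

\bibitem{PN} T. de Poyferr\'e and Q.-H. Nguyen, \emph{A paradifferential reduction for the gravity-capillary waves system at low regularity and applications}, Bull. Soc. Math. France 145 (2017); arXiv:1508.00326.

\bibitem{SZ} J. Shatah and C. Zeng, \emph{Geometry and a priori estimates for free boundary problems of the Euler equation}, Comm. Pure Appl. Math. 61 (2008), 698--744.

\bibitem{Su} Q. Su, \emph{On the transition of the Rayleigh--Taylor instability in 2d water waves}, arXiv:2007.13849.

\bibitem{Wu} S. Wu, \emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D}, Invent. Math. 130 (1997), 39--72; \emph{in 3-D}, J. Amer. Math. Soc. 12 (1999), 445--495.

\end{thebibliography}

\end{document}
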